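\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathring{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\orb}{orb}

\begin{document}

\title[A Bowen formula for holes of any size]{A Bowen formula for multimodal maps with holes of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hausdorff dimension of the survivor set for topologically mixing multimodal maps with non-flat critical points and hyperbolic repelling periodic orbits. The hole is a finite union of intervals of any size, and nothing is assumed about derivative growth or recurrence along critical orbits. If each critical orbit either enters the hole or stays away from it, we prove that the survivor set has positive Lebesgue measure or else its dimension is the first zero of the pressure. This condition excludes only countably many positions for the endpoints of the hole. For topological Collet--Eckmann maps we prove the dimension formula for every hole. Finally, an explicit real-analytic example shows that the condition cannot be dropped in general.
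\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a map of a compact interval $I$ and let $H\subset I$ be an open set, which we regard as a hole. The points whose orbits never enter $H$ form the \emph{survivor set} $\I^\infty$. Its geometric pressure is
\[
P^H(t)=\sup\Big\{h(\mu)-t\int\log|Df|\,d\mu\Big\},
\]
where $\mu$ ranges over the ergodic invariant probability measures carried by $\I^\infty$. The open system satisfies a \emph{Bowen formula} if
\begin{equation}\label{eq:bowen}
\dimH \I^\infty=t^*:=\inf\{t\ge0: P^H(t)\le 0\}.
\end{equation}

For piecewise expanding maps this formula goes back to Raith \cite{Ra}; see also \cite{LM}. For maps with critical points it was proved by Demers and Todd \cite[Theorem 3.5]{DT1}, using the Young towers of \cite{BDM}. They consider a Collet--Eckmann map with slowly recurrent critical points, and a small, generically placed hole whose boundary is approached slowly by the critical orbits. In later work \cite[Remark 3.4]{DT2} they treat maps with negative Schwarzian derivative and $|Df^n(f(c))|\to\infty$ at every critical point $c$, when the hole is a sufficiently small interval about an arbitrary point.

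In both papers the points missed by an inducing scheme are shown to have dimension at most some $D<1$, and the hole is then taken so small that the survivor set has dimension larger than $D$. This argument needs growth along the critical orbits, and it says nothing about large holes. The related equalities of dimensions for Julia sets of interval maps in \cite{RS} also require a weak form of hyperbolicity.

In this paper we remove both the growth assumptions and the smallness of the hole. Call a hole \emph{regular} if each critical orbit either enters it or stays at a positive distance from it. We prove that for a regular hole, either $\I^\infty$ has positive Lebesgue measure or \eqref{eq:bowen} holds. Among the holes $(z-\ve,z+\ve)$ with a given centre, only finitely many fail to be regular. For topological Collet--Eckmann maps, which include the maps of \cite{DT1}, we prove \eqref{eq:bowen} for every hole. It is then natural to expect the formula for every map and every hole with a survivor set of measure zero. We show that this is false.

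The proof uses no inducing scheme or transfer operator. Points which reach a large scale infinitely often without being folded or cut are handled by counting horseshoes, as for conical points in complex dynamics \cite{P2}. The remaining points have only finitely many possible $\omega$-limit sets. If such a set touches the hole, we code the corresponding points by long pieces of finitely many orbits, an idea which comes from Hofbauer's Markov diagram \cite{H}. If it avoids the hole and contains a periodic point, first entries near that point give pullbacks of bounded criticality.

In the last case, where the limit set avoids the hole and contains no periodic point, there may be no expansion along it at all. There we estimate the measure of a neighbourhood of the survivors by counting intervals of escaping points. That the gaps of a set of measure zero control its dimension is an idea of Besicovitch and Taylor \cite{BeT} and Bishop \cite{Bi}. Avila and Lyubich \cite[Theorem C]{AL} proved that a Feigenbaum Julia set of zero area has equal Hausdorff and hyperbolic dimensions, and they point out that their methods apply to Fibonacci maps and to real dynamics. Their theorem is the model for our dichotomy, although we use no renormalization structure.

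Section~\ref{sec:setup} introduces the maps and holes, and Section~\ref{sec:results} states the results. The counting estimate is proved in Section~\ref{sec:count} and applied to conical points in Section~\ref{sec:conical}. Sections~\ref{sec:coding} and \ref{sec:away} deal with the other points, and Section~\ref{sec:example} contains the counterexample.

\section{Setup}\label{sec:setup}

\subsection{Multimodal maps without growth conditions}

Let $I=[0,1]$. We consider topologically mixing $C^1$ maps $f:I\to I$ which have a finite critical set $\Crit$ and are $C^2$ outside $\Crit$. Each $c\in\Crit$ is assumed to be \emph{non-flat}: near $c$ we have $f(x)=f(c)\pm|g_c(x)|^{\ell_c}$, where $\ell_c>1$, $g_c$ is a $C^2$ diffeomorphism with $g_c(c)=0$, and the sign may depend on the side of $c$. Thus $Df$ is H\"older continuous and
\begin{equation}\label{eq:nonflat}
|Df(x)|\asymp\prod_{c\in\Crit}|x-c|^{\ell_c-1}\qquad\text{on } I.
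\end{equation}
Let $\F$ be the class of such maps with the following two properties.

\begin{enumerate}
\item[\textbf{(F1)}] Every periodic orbit is hyperbolic repelling.
\item[\textbf{(F2)}] \emph{Koebe principle.} There is $\delta_0\in(0,\frac12]$ such that for each $\xi>0$ there is $D(\xi)\ge1$ with the following property. If $f^n$ maps an interval $J$ diffeomorphically onto an open interval $T$ with $|T|\le\delta_0$, then $|Df^n(u)|\le D(\xi)|Df^n(v)|$ for all $u,v\in J$ whose images lie at distance at least $\xi|T|$ from both endpoints of $T$.
\end{enumerate}

Property (F2) holds for maps with negative Schwarzian derivative \cite[Theorem IV.1.2]{MS}. It follows from (F1) when the $g_c$ are $C^3$ and $f$ is $C^3$ outside $\Crit$, by \cite[Theorem C]{SV}; see also \cite[Section 2]{RL}. In particular $\F$ contains every mixing $C^3$ map with non-flat critical points that satisfies (F1).

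One of our theorems uses \emph{exponential shrinking}:

\begin{enumerate}
\item[\textbf{(ES)}] There are $C_0,\lambda,\delta_1>0$ such that $|J|\le C_0e^{-\lambda n}$ whenever $J$ is an interval with $|f^n(J)|\le\delta_1$.
\end{enumerate}

For smooth topologically exact maps in $\F$, (ES) is equivalent to the topological Collet--Eckmann condition and is implied by the Collet--Eckmann condition \cite{RL}.

\begin{remark}
The $C^2$ maps of \cite{DT1} belong to $\F$ and satisfy (ES), by the following known argument (compare \cite{RL}). These maps have a mixing Young tower with exponential tails \cite{DHL,BDM}. Hence they have an invariant density which is bounded below, and correlations between Lipschitz and bounded functions decay exponentially \cite{Y}. Suppose $|f^n(J)|\le\frac12$. Apply the decay to a tent function of height $|J|$ supported on $J$ and to the indicator function of $I\sm f^n(J)$. This gives $|J|^2\le Ce^{-\gamma n}$ for some $C,\gamma>0$, which is (ES). In turn (ES) implies (F1). It also bounds $\sum_{i<n}|f^i(J)|$, so (F2) follows from the $C^2$ Koebe principle \cite[Theorem IV.3.1]{MS}.
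\end{remark}

We write $x_n=f^n(x)$, $\orb(x)=\{x_n:n\ge0\}$ and $L=\max|Df|>1$. Balls $B(x,r)$ and $B(X,r)$, interiors and boundaries are taken relative to $I$, except that $\partial I=\{0,1\}$. Lebesgue measure is denoted by $|\cdot|$. Since $f$ is locally bi-Lipschitz outside a finite set,
\begin{equation}\label{eq:preim}
\dimH\bigcup_{m\ge0}f^{-m}(E)=\dimH E\qquad\text{for every }E\subset I.
\end{equation}

\subsection{Holes}

A \emph{hole} $H$ is a non-empty finite union of open subintervals of $I$. We abbreviate the survivor set to
\[
K=\I^\infty=\{x\in I: x_n\notin H\text{ for all }n\ge0\}.
\]
It is compact, $f(K)\subset K$, and it is nowhere dense because $f$ is mixing. The hole is \emph{regular} if
\begin{equation}\label{eq:regular}
\overline{\orb(c)}\cap\partial H=\es\qquad\text{for every }c\in\Crit\cap K .
\end{equation}

\subsection{Pressure}\label{ssec:pressure}

The Lyapunov exponent $\chi(\mu)=\int\log|Df|\,d\mu$ of an ergodic invariant measure is non-negative \cite{P1}, and $h(\mu)\le\chi(\mu)$ by Ruelle's inequality. Therefore
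\[
t^*=\sup\{h(\mu)/\chi(\mu):\ \mu\text{ ergodic},\ \mu(K)=1,\ h(\mu)>0\},
\]
where the supremum of the empty set is $0$. Let $t^\circ\le t^*\le 1$ be the same supremum restricted to measures whose support is disjoint from $\overline H$.

Hofbauer and Raith \cite{HR} proved that an ergodic measure of positive entropy, for a piecewise monotone map with H\"older derivative, has Hausdorff dimension $h(\mu)/\chi(\mu)$. So for every hole
\begin{equation}\label{eq:lower}
t^\circ\le t^*\le\dimH K,
\end{equation}
and our task is to prove $\dimH K\le t^\circ$.

In \cite{DT1} the pressure is taken over a class $\mathcal G^H_f$ of measures which give polynomially small mass to neighbourhoods of $\partial H$. This class contains the measures defining $t^\circ$, so the results below hold for that pressure as well.

\subsection{Chains of pullbacks}

For $\delta>0$ put
\[
\sigma(\delta)=\sup\{|J|: J\text{ an interval with }|f^n(J)|\le\delta\text{ for some }n\ge0\}.
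\]
Note that $\sigma(\delta)\ge\delta$ for $\delta\le1$.

\begin{lemma}\label{lem:shrink}
For each $\ve>0$ there is $N$ such that $|f^n(J)|>\frac12$ for all $n\ge N$ and all intervals $J$ with $|J|\ge\ve$. Moreover $\sigma(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Every such $J$ contains one of finitely many fixed open intervals. By mixing, all sufficiently high iterates of these intervals meet both $[0,\frac14)$ and $(\frac34,1]$. The finitely many earlier iterates are non-degenerate, which gives the second statement.
\end{proof}

The \emph{singular set} is the finite set $S=\Crit\cup\partial I\cup\partial H$. Let $K'$ be the set of points of $K$ whose orbit contains no singular point and no periodic point. Then $K'$ is forward invariant, and $K\sm K'$ is countable by (F1).

Let $x\in I$ and let $T$ be an interval, open in $I$, containing $x_n$. The \emph{chain} of $T$ along $x$ is the sequence $T_0,\dots,T_n=T$, where $T_i$ is the component of $f^{-(n-i)}(T)$ containing $x_i$. A \emph{hit} of the chain is a pair $(i,s)$ with $0\le i<n$ and $s\in S\cap T_i$. We use the following facts without further comment.

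\begin{itemize}
\item $|T_i|\le\sigma(|T|)$. If $|T|\le\frac12$, then $|T_i|\to0$ uniformly as $n-i\to\infty$.
\item Shrinking $T$ shrinks every $T_i$, so it creates no new hits.
\item If $n\ge1$ and there is no hit at a point of $\Crit\cup\partial I$, then each $T_i$ is an open subinterval of $(0,1)$ and $f:T_i\to T_{i+1}$ is a diffeomorphism.
\item If $x_i\notin H$ and $T_i\cap\partial H=\es$, then $T_i\cap\overline H=\es$.
\end{itemize}

\section{Main results}\label{sec:results}

Our first theorem makes no assumption on derivatives along the critical orbits or on the size of the hole.

\begin{theorem}\label{thm:main}
Let $f\in\F$ and let $H$ be a regular hole. Then either $\I^\infty$ has positive Lebesgue measure, or
\[
\dimH\I^\infty=t^*=t^\circ .
\]
\end{theorem}

Under exponential shrinking no condition on the hole is needed. The next theorem thus removes the slow recurrence assumption, and all assumptions on the hole, from \cite[Theorem 3.5]{DT1}.

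\begin{theorem}\label{thm:ES}
Let $f\in\F$ satisfy {\rm(ES)}. Then $\dimH\I^\infty=t^*=t^\circ$ for every hole $H$.
\end{theorem}

If Lebesgue almost every orbit is dense, then every survivor set has measure zero. This is the case for the maps of \cite{DT2}, which have an invariant probability measure equivalent to Lebesgue measure (see \cite{BRSS}). By \cite{L} it is also the case for every mixing S-unimodal map with a quadratic critical point, whether or not it has an invariant density.

\begin{corollary}\label{cor:countable}
Let $f\in\F$ and suppose that Lebesgue almost every orbit is dense.
\begin{enumerate}
\item[(a)] There is a countable set $\mathcal E_f\subset I$ such that \eqref{eq:bowen} holds for every hole with $\partial H\cap\mathcal E_f=\es$.
\item[(b)] For every $z\in I$, \eqref{eq:bowen} holds for $H=B(z,\ve)$ for all but at most $\#\Crit$ values of $\ve>0$.
\item[(c)] If $Y$ is compact, $f(Y)\subset Y$, and $H$ is any hole with $\overline H\cap Y=\es$, then $\dimH Y\le t^*(H)$.
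\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that \eqref{eq:regular} fails at $c$. Then $\overline{\orb(c)}$ misses $H$ and contains a point of $\partial H$, which must be an endpoint of a component of $I\sm\overline{\orb(c)}$. Let $\mathcal E_f$ be the set of all such endpoints, over $c\in\Crit$. If $H=B(z,\ve)$, the same observation gives $\ve=\dist(z,\orb(c))$. So (a) and (b) follow from Theorem~\ref{thm:main}. For (c), enlarge $H$ slightly to a hole $H'$ disjoint from $Y$ with $\partial H'\cap\mathcal E_f=\es$. Then $\dimH Y\le t^*(H')\le t^*(H)$.
\end{proof}

Exceptional holes do exist, so regularity cannot be omitted from Theorem~\ref{thm:main}, nor (ES) from Theorem~\ref{thm:ES}.

\begin{theorem}\label{thm:example}
There are a real-analytic map $f\in\F$ with negative Schwarzian derivative and a hole $H$ consisting of three intervals such that
\[
|\I^\infty|=0\qquad\text{and}\qquad t^*=0<\dimH\I^\infty .
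\]
\end{theorem}

\begin{remark}
Survivor sets of positive measure occur in $\F$: take a map with a wild attractor \cite{BKNS} and a hole at a positive distance from the attractor. The dimension is then $1$, so Theorem~\ref{thm:main} determines it in both cases. We do not compute $t^*$ in this situation. For countably piecewise linear Fibonacci maps with wild attractors the first zero of the pressure is less than $1$, by \cite{BT}. We also do not decide exactly which irregular holes satisfy \eqref{eq:bowen} when (ES) fails.
\end{remark}

For the rest of the paper, except in Section~\ref{sec:example}, we fix $f\in\F$ and a hole $H$.

\section{Counting surviving preimages of an interval}\label{sec:count}

Let $V$ be a non-degenerate compact interval and $r>0$. A compact interval $W$ is an \emph{$r$-block for $V$} if for some $n\ge0$, called its \emph{order},
\[
f^n(W)\supset V,\qquad |Df^n|\le 1/r\ \text{ on }W,\qquad f^i(W)\cap\overline H=\es\ \text{ for }0\le i<n .
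\]
We do not require $f^n$ to be injective on $W$. An $r$-block is also an $r'$-block for $r'\le r$. By continuity, for each compact interval $V'\subset V$ there is a compact interval $W'\subset W$ with $f^n(W')=V'$.

\begin{lemma}\label{lem:horseshoe}
If $V$ contains $N\ge2$ pairwise disjoint $r$-blocks for $V$, then $N\le r^{-t^\circ}$.
\end{lemma}

\begin{proof}
Let the blocks be $W_j$, with orders $n_j$. Each $n_j\ge1$ because $W_j\ne V$. Put $F=f^{n_j}$ on $W_j$, and let $\Lambda$ be the compact set of points whose $F$-orbit stays in $\bigcup_jW_j$. The itinerary map is a continuous surjection from $\Lambda$ onto the full shift on $N$ symbols. Hence $F|_\Lambda$ has an ergodic invariant measure $\nu$ of entropy at least $\log N$. Set
\[
\bar n=\sum_jn_j\nu(W_j),\qquad \mu=\frac1{\bar n}\sum_j\sum_{i<n_j}f^i_*(\nu|_{W_j}).
\]
The measure $\mu$ is $f$-invariant and ergodic, and its support is disjoint from $\overline H$. It is a finite-to-one factor of the tower over $(\Lambda,F,\nu)$ with heights $n_j$, so Abramov's formula gives $h(\mu)\ge(\log N)/\bar n$. Also $\chi(\mu)=\bar n^{-1}\int\log|DF|\,d\nu\le\log(1/r)/\bar n$. As $0<h(\mu)\le\chi(\mu)$, we get $r<1$ and $t^\circ\ge\log N/\log(1/r)$.
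\end{proof}

The open system need not be transitive. So to count the blocks near a point $x$ we need a surviving path from $V$ back to the orbit of $x$. We say that $V$ is \emph{linked to $x$} if there are a compact interval $V'\subset V$ and $m\ge0$ such that $f^i(V')\cap\overline H=\es$ for $0\le i<m$, and the interior of $f^m(V')$ meets $\orb(x)$.

\begin{lemma}\label{lem:count}
Let $x\in K'$ and let $V$ be linked to $x$. There are a neighbourhood $U$ of $x$ and a constant $C$ such that, for $0<r\le1$, $U$ contains at most $Cr^{-t^\circ}$ pairwise disjoint $r$-blocks for $V$.
\end{lemma}

\begin{proof}
Let $x_k$ lie in the interior of $V''=f^m(V')$. Since $Df^k(x)\neq0$, we can choose an interval $U$ about $x$ and $a>0$ such that $|Df^k|\ge a$ on $U$, $f^k(U)\subset V''$, and $|f^i(U)|<|V|$ for $i\le k$.

An $r$-block $W\subset U$ for $V$ then has order $n>k$. Choose $W'\subset W$ with $f^n(W')=V'$. The interval $f^k(W')\subset V''$ is an $aL^{-m}r$-block for $V''$, of order $n-k+m$. Since $f^k$ is injective on $U$, disjoint blocks yield disjoint blocks, and Lemma~\ref{lem:horseshoe} applies.
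\end{proof}

Call $x\in K'$ \emph{good} if there are an interval $V$ linked to $x$ and $a>0$ such that $B(x,r)$ contains an $ar$-block for $V$ for arbitrarily small values of $r$.

\begin{proposition}\label{prop:good}
The set of good points has Hausdorff dimension at most $t^\circ$.
\end{proposition}

\begin{proof}
Let $x$ be good. Replacing $V$ by a slightly smaller interval inside $V'$, we may take $V$ to have rational endpoints. We may also take $U$ in Lemma~\ref{lem:count} to have rational endpoints, $C$ and $1/a$ to be integers, and the radii to be of the form $2^{-j}$. So it suffices to fix $V,U,C,a$, with the conclusion of Lemma~\ref{lem:count} holding, and to bound the dimension of $\limsup_jE_j$, where
\[
E_j=\{u: B(u,2^{-j})\text{ lies in $U$ and contains an $a2^{-j}$-block for }V\}.
\]
Points of $E_j$ at mutual distance at least $2^{1-j}$ give disjoint blocks. Thus $E_j$ is covered by $O(2^{jt^\circ})$ intervals of length $2^{2-j}$. For $\tau>t^\circ$ the $\tau$th powers of these lengths are summable over all $j$, so $\limsup_j E_j$ has zero $\tau$-dimensional Hausdorff measure.
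\end{proof}

\section{Conical points and the limit sets of the other points}\label{sec:conical}

A point $x\in K'$ is \emph{conical} if there is $\eta>0$ such that, for infinitely many $n$, the chain of $B(x_n,\eta)$ along $x$ has no hits.

\begin{lemma}\label{lem:conical}
Conical points are good.
\end{lemma}

\begin{proof}
We may assume that $2\eta\le\delta_0$, and that $x_n\to y$ along the given values of $n$. Let $V=[y-\eta/4,y+\eta/4]$. For large $n$ in this sequence, $x_n$ is interior to $V$ and $V\subset B(x_n,\eta/2)$. In particular $V$ is linked to $x$.

Let $W\ni x$ be the preimage of $V$ under the diffeomorphism $f^n:T_0\to B(x_n,\eta)$. By (F2), $|Df^n|\le D(\frac14)|V|/|W|$ on $W$, and the iterates $f^i(W)$, $i<n$, miss $\overline H$. Since $W\subset B(x,2|W|)$ and $|W|\to0$, the point $x$ is good.
\end{proof}

For a compact set $X$, fix $\ve_X\in(0,\frac14]$ such that every point of $S\sm X$ is at distance at least $4\ve_X$ from $X$.

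\begin{lemma}\label{lem:nonconical}
Let $x\in K'$ be non-conical and let $X=\omega(x)$. Suppose that $\sigma(2\eta)<\ve_X$ and $m\ge0$. Then for all large $n$ the chain of $B(x_n,\eta)$ along $x$ has at least one hit, and each of its hits $(i,s)$ satisfies $i\ge m$ and $s\in X$. Moreover,
\[
X=\bigcup_{s\in S\cap X}\overline{\orb(s)}.
\]
\end{lemma}

\begin{proof}
There is a hit for all large $n$ because $x$ is not conical. Increase $m$ so that $\dist(x_i,X)<\ve_X$ for $i\ge m$. For each $i<m$ we have $x_i\notin S$ and $|T_i|\to0$ as $n\to\infty$, so eventually there is no hit at time $i$. For $i\ge m$ we have $T_i\subset B(X,2\ve_X)$, so $S\cap T_i\subset X$.

A hit $(i,s)$ gives $|f^{n-i}(s)-x_n|<\eta$. As $\eta$ can be arbitrarily small, the orbits of the points of $S\cap X$ are dense in $X$.
\end{proof}

Consequently the non-conical points of $K'$ fall into finitely many non-empty classes
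\[
E_X=\{x\in K': x\text{ is not conical and }\omega(x)=X\}.
\]
By \eqref{eq:lower}, Proposition~\ref{prop:good} and Lemma~\ref{lem:conical}, Theorems~\ref{thm:main} and \ref{thm:ES} will follow once we show that
\begin{equation}\label{eq:goal}
\dimH E_X\le t^\circ\qquad\text{for each class }E_X .
\end{equation}
Note that $X\subset K$ and $f(X)=X$.

\section{Coding by singular orbits: proof of Theorem~\ref{thm:ES}}\label{sec:coding}

\begin{proposition}\label{prop:zero}
We have $\dimH E_X=0$ in each of the following cases.
\begin{enumerate}
\item[(I)] The map $f$ satisfies {\rm(ES)}.
\item[(II)] The hole is regular and $X\cap\partial H\ne\es$.
\end{enumerate}
\end{proposition}

Case (I) gives \eqref{eq:goal} for every class, and so proves Theorem~\ref{thm:ES}. The rest of this section proves the proposition.

\subsection{Letters and words}

Put $S_0=S\cap X$ in case (I), and $S_0=\partial H\cap X$ in case (II). Choose $\eta_0>0$ with $2\eta_0\le\delta_0$ and $\sigma(2\eta_0)<\ve_X$. In case (II) we require in addition that
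\begin{equation}\label{eq:far}
\dist(\orb(s),\partial H)>2\eta_0\qquad\text{for all }s\in X\cap(\Crit\cup\partial I).
\end{equation}

Let us check that this is possible. For critical points it is \eqref{eq:regular}. Let $e\in X\cap\partial I$, and follow a backward orbit of $e$ inside $X$. A preimage of an endpoint of $I$ is a critical point or an endpoint. So either $e$ lies on the orbit of a critical point in $X$, or $e$ is periodic with its orbit in $X\cap\partial I$. In the second case it suffices to note that $X\cap\partial I\cap\partial H=\es$. Indeed, a point of $\partial I\cap\partial H$ has a punctured neighbourhood contained in $H$, so no orbit in $K'$ accumulates on it.

Lemma~\ref{lem:nonconical} and \eqref{eq:far} give the following in both cases.
\begin{equation}\label{eq:hits}
\begin{minipage}{0.84\textwidth}
Let $x\in E_X$ and $\eta\le\eta_0$. If $n$ is large and $\dist(x_n,S_0)\le\eta_0$, then the chain of $B(x_n,\eta)$ has a hit, and all its hits are at points of $S_0$.
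\end{minipage}
\end{equation}

Fix a large integer $N$. Choose $\eta>0$ so small that $\ve:=\sigma(4\eta)$ satisfies $2\ve\le\eta_0$, satisfies $\ve\le\delta_1$ in case (I), and has the following properties for $1\le i\le N$.
\begin{enumerate}
\item[(a)] If $s,s'\in S_0$ and $|f^i(s)-s'|\le2\ve$, then $f^i(s)=s'$.
\item[(b)] $f^i$ is monotone on each interval of length at most $\ve$ with an endpoint in $S_0$.
\item[(c)] Distinct critical points are more than $\ve$ apart, and no points $u$ and $f^i(u)$ are both within $\ve$ of the same critical point.
\end{enumerate}
These can be arranged because $S_0$ is finite, each $f^i$ has finitely many critical points, and no critical point is periodic.

A \emph{letter} is a pair $(s,i)$ with $s\in S_0$, $i>N$ and $\dist(f^i(s),S_0)\le\eta_0$. Let $W(s,i)$ be the component of $f^{-i}(B(f^i(s),2\eta))$ containing $s$. For a \emph{word} $w=(s_1,i_1)\cdots(s_k,i_k)$ with $k\ge1$, put
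\[
Z(w)=\{z\in I: f^{i_1+\dots+i_{j-1}}(z)\in W(s_j,i_j)\text{ for }1\le j\le k\}.
\]

\begin{lemma}\label{lem:words}
Every $x\in E_X$ has a forward iterate which lies in $Z(w)$ for infinitely many words $w$.
\end{lemma}

\begin{proof}
Choose $m$ so that \eqref{eq:hits} holds for all $n\ge m$. Take a large $n_0$ with $\dist(x_{n_0},S_0)\le\ve$. As long as $n_{j-1}\ge m$, let $(n_j,s_j)$ be a hit of the chain of $B(x_{n_{j-1}},\eta)$ with $n_j$ as small as possible. Then $s_j\in S_0$ and $|x_{n_j}-s_j|\le\ve$, so the construction continues. It stops at the first $k$ with $n_k<m$.

Put $i_j=n_{j-1}-n_j$. The points $s_j$ and $x_{n_j}$ lie in an interval which $f^{i_j}$ maps into $B(x_{n_{j-1}},\eta)$. Hence $\dist(f^{i_j}(s_j),S_0)\le\eta+\ve\le\eta_0$, and $x_{n_j}$ lies in the component of $f^{-i_j}(B(f^{i_j}(s_j),2\eta))$ containing $s_j$.

We claim that $i_j>N$ for $j\ge2$. Suppose not. Since $|f^{i_j}(s_j)-s_{j-1}|\le2\ve$, property (a) gives $f^{i_j}(s_j)=s_{j-1}$. By (b), $f^{i_j}$ maps the interval between $s_j$ and $x_{n_j}$ onto the interval between $s_{j-1}$ and $x_{n_{j-1}}$. The latter lies in the term of index $n_{j-1}$ of the chain of $B(x_{n_{j-2}},\eta)$. So $(n_j,s_j)$ is also a hit of that chain, which contradicts the minimality of $n_{j-1}$.

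By Lemma~\ref{lem:nonconical}, $n_1\to\infty$ as $n_0\to\infty$. In particular $k\ge2$ for large $n_0$, and then $x_{n_k}\in Z(w)$ for the word $w=(s_k,i_k)\cdots(s_2,i_2)$, whose times add up to $n_1-n_k$. Since $n_k$ takes only finitely many values, the lemma follows.
\end{proof}

Let $\tau>0$. We shall show that, for $N$ large, each $Z(w)$ can be split into finitely many pieces so that the sum of $(\diam)^\tau$ over all pieces of all words is finite. Then the points lying in infinitely many $Z(w)$ have zero $\tau$-dimensional Hausdorff measure. By Lemma~\ref{lem:words} and \eqref{eq:preim} this gives $\dimH E_X\le\tau$, as required.

\subsection{Case (I)}

Let $w$ be a word with $Z(w)\neq\es$, let $n=i_1+\dots+i_k$, and let $b=\#\Crit$. For each $0\le i\le n$, the set $f^i(Z(w))$ has diameter at most $\sigma(4\eta)=\ve$. By (c), its convex hull contains at most one critical point, and it contains one for at most $b(1+n/N)\le2bn/N$ values of $i<n$.

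Split $Z(w)$ according to the side of the critical point on which the orbit lies at each of these times, counting the critical point itself as lying on the left. This gives at most $4^{bn/N}$ pieces. If $z,z'$ belong to the same piece, then $f^n$ is monotone between them, so it maps the interval between them onto an interval of length at most $\ve$. By (ES), $|z-z'|\le C_0e^{-\lambda n}$. The sum in question is therefore at most
\[
C_0^\tau\sum_{k\ge1}\Big(\#S\sum_{i>N}\big(4^{b/N}e^{-\lambda\tau}\big)^i\Big)^k,
\]
which is finite for large $N$.

\subsection{Case (II)}

For $s\in S_0$ let $A(s)=\{i\ge1:\dist(f^i(s),S_0)\le\eta_0\}$. This set does not depend on $N$ or $\eta$. Let $i\in A(s)$ and consider the chain $(T_j)$ of $B(f^i(s),\eta_0)$ along $s$. Its terms meet $X$ and are shorter than $\ve_X$, so any hit is at a point of $X$. By \eqref{eq:far} there is no hit at a point of $\Crit\cup\partial I$. Thus the chain consists of diffeomorphisms.

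Put $D=D(\frac14)$. For $j\in A(s)$ with $j<i$, (F2) gives
\[
|Df^{i-j}(f^j(s))|\ge\frac{\eta_0}{D|T_j|}.
\]
By Lemma~\ref{lem:shrink} there is $M$ such that the right side is at least $2$ whenever $i-j\ge M$. So, listing $A(s)$ in increasing order, the non-zero numbers $|Df^i(s)|$ at least double every $M$ terms. It follows that $\sum_{i\in A(s)}|Df^i(s)|^{-\tau}<\infty$. Choose $N$ so that
\begin{equation}\label{eq:letters}
\sum_{s\in S_0}\ \sum_{i\in A(s),\,i>N}\big(D/|Df^i(s)|\big)^\tau\le\tfrac12 .
\end{equation}

Since $2\eta\le\eta_0/2$, (F2) also shows that $|Df^i|\ge|Df^i(s)|/D$ on the interval $W(s,i)$, for every letter $(s,i)$. Applying this along the successive letters of $w$, we obtain
\[
\diam Z(w)\le\prod_{j=1}^k\frac{D}{|Df^{i_j}(s_j)|}.
\]
By \eqref{eq:letters}, $\sum_w(\diam Z(w))^\tau\le\sum_{k\ge1}2^{-k}$. This completes the proof of Proposition~\ref{prop:zero}. \qed

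\section{Limit sets away from the hole: proof of Theorem~\ref{thm:main}}\label{sec:away}

In this section $E_X$ is a class with $X\cap\partial H=\es$, and $\ve=\ve_X$. Then $B(X,4\ve)$ is disjoint from $\overline H$ and from $S\sm X$.

\subsection{Linked intervals next to $X$}

\begin{lemma}\label{lem:side}
Let $y\in X$ have an infinite orbit, and let $J\subset(0,1)$ be an open interval with endpoint $y$. Then $J$ contains a compact interval which is linked to every $x$ with $\omega(x)=X$.
\end{lemma}

\begin{proof}
We may assume $|J|\le\ve$. Put $J_0=J$, and as long as $J_m\cap X=\es$ put
\[
J_{m+1}=f(J_m)\cap B(y_{m+1},\ve).
\]
Inductively, $J_m$ is an open interval of length at most $\ve$ with endpoint $y_m$. Indeed, if it misses $X$ then it misses $S\cup\overline H$, so $f$ is a diffeomorphism on it.

Suppose that some $J_m$ meets $X$. Take a compact subinterval of $J_m$ with a point of $X$ in its interior, and pull it back through $J_{m-1},\dots,J_0$. The result is the required interval.

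Otherwise $J_m$ is defined and disjoint from $X$ for all $m$. By Lemma~\ref{lem:shrink} we cannot have $J_{m+1}=f(J_m)$ for all large $m$. So $|J_m|=\ve$ for infinitely many $m$. For these $m$, the point $y_m$ is an endpoint of one of the finitely many components of $I\sm X$ of length at least $\ve$. Hence $y$ has a finite orbit, a contradiction.
\end{proof}

\subsection{Limit sets without periodic points: a volume estimate}

This is the only place where the measure of $K$ plays a role.

\begin{proposition}\label{prop:aperiodic}
If $X$ contains no periodic point and $|K|=0$, then $\dimH E_X\le t^\circ$.
\end{proposition}

\begin{proof}
We may assume $t^\circ<1$. Choose $\delta>0$ with $2L\delta\le\delta_0$ and $\sigma(2L\delta)<\ve$. Let
\[
Y=\{u\in I:\dist(u_n,X)\le\delta/2\text{ for all }n\ge0\}.
\]
Every point of $E_X$ has an iterate in $Y$. By \eqref{eq:preim} and countable stability, it suffices to show that each $x\in Y\cap K'$ with $\omega(x)=X$ has a neighbourhood in $Y$ of upper box dimension at most $t^\circ$.

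\smallskip
\noindent\emph{Step 1: a block at each escaping point.}
For each component $G$ of $I\sm X$ with $|G|>\delta$, and each endpoint $y\in X$ of $G$, put $T=G\cap B(y,2L\delta)$. This defines a finite family $\mathcal T$. Each $T\in\mathcal T$ lies in $B(X,\ve)\sm X$, so it is an open subinterval of $(0,1)$. It has $y$ as an endpoint, and $|T|\le2L\delta$. All points of $X$ have infinite orbits, so by Lemma~\ref{lem:side} we can choose a compact interval $V_T\subset T$ which is linked to every $x$ with $\omega(x)=X$.

Let $u\notin K$ with $\dist(u,X)\le\delta$. Since the orbit of $u$ enters $H$, there is a first $n\ge1$ with $\dist(u_n,X)>\delta$. As $X$ is invariant, $\dist(u_n,X)\le L\delta$. Taking for $y$ a point of $X$ nearest to $u_n$, we find $T\in\mathcal T$ with $B(u_n,\delta)\subset T$.

Consider the chain of $T$ along $u$. For $i<n$ the term $T_i$ lies in $B(X,2\ve)$. It is disjoint from $X$, because $T$ is and $X$ is invariant. So the chain has no hits and avoids $\overline H$, and $f^n:T_0\to T$ is a diffeomorphism.

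Let $W_u\subset T_0$ be the preimage of the convex hull of $V_T\cup\overline{B(u_n,\delta/2)}$. This hull is at a distance from the endpoints of $T$ which is bounded below independently of $u$, since $\mathcal T$ is finite. Put $r(u)=1/|Df^n(u)|$. By (F2) there is $D\ge1$, independent of $u$, such that
\[
\frac1{Dr(u)}\le|Df^n|\le\frac D{r(u)}\qquad\text{on }W_u .
\]
Therefore
\begin{equation}\label{eq:Wu}
u\in W_u,\qquad |W_u|\le Dr(u),\qquad W_u\text{ is an }r(u)/D\text{-block for }V_T .
\end{equation}
Moreover $f^n$ maps $B(u,\delta r(u)/2D)$ into $B(u_n,\delta/2)$, whose points are at distance more than $\delta/2$ from $X$. So the first ball misses $Y$, that is,
\begin{equation}\label{eq:ru}
r(u)\le(2D/\delta)\dist(u,Y).
\end{equation}

\smallskip
\noindent\emph{Step 2: the measure of a neighbourhood of $Y$.}
Fix $x\in Y\cap K'$ with $\omega(x)=X$. Let $U$ be a neighbourhood of $x$ for which Lemma~\ref{lem:count} holds for all the $V_T$. By \eqref{eq:Wu} and \eqref{eq:ru} there is $\rho_0>0$ such that every $u\in B(x,2\rho_0)\sm K$ satisfies $\dist(u,X)\le\delta$, $r(u)\le1$ and $W_u\subset U$. For $j\ge0$ let
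\[
A_j=\{u\in B(x,2\rho_0)\sm K: 2^{-j-1}<r(u)\le2^{-j}\}.
\]
Points of $A_j$ which are more than $2D2^{-j}$ apart have disjoint blocks $W_u$. By Lemma~\ref{lem:count}, $A_j$ is covered by $O(2^{jt^\circ})$ intervals of length $4D2^{-j}$.

Let $0<\rho<\rho_0$. By \eqref{eq:ru}, the $\rho$-neighbourhood of $Y\cap B(x,\rho_0)$ is contained in the union of $K$ and those $A_j$ with $2^{-j}\le4D\rho/\delta$. Since $|K|=0$, its measure is at most
\[
C\sum_{2^{-j}\le4D\rho/\delta}2^{-j(1-t^\circ)}\le C'\rho^{1-t^\circ}.
\]
Hence $Y\cap B(x,\rho_0)$ has upper box dimension at most $t^\circ$.
\end{proof}

\subsection{Limit sets containing a periodic point}

Estimates of the following kind for pullbacks of bounded criticality are standard. We include a proof of the version we need.

\begin{lemma}\label{lem:bounded}
For each $d\ge0$ there is $a>0$ with the following property. Suppose that $\sigma(2\rho)\le\delta_0/2$ and that the chain $(T_i)$ of $B(x_n,\rho)$ along $x$ has at most $d$ hits. Then there is $r\in(0,1]$ such that $B(x,r)\subset T_0$,
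\[
|Df^n|\le\rho/r\ \text{ on }B(x,r),\qquad\text{and}\qquad|f^n(B(x,r))|\ge a\rho .
\]
\end{lemma}

\begin{proof}
Say that an iterate $g$ of $f$ is \emph{$(a,\ell)$-controlled} from $B(u,r)$ to $B(g(u),\rho)$ if $|Dg|\le\rho/r$ on $B(u,r)$, and $|g(J)|\ge a\rho(|J|/r)^\ell$ for every interval $J\subset B(u,r)$. In that case $g$ maps the first ball into the second. An $(a_1,\ell_1)$-controlled map followed by an $(a_2,\ell_2)$-controlled map, with the same intermediate ball, is $(a_2a_1^{\ell_2},\ell_1\ell_2)$-controlled. We need two basic cases, with $2\rho\le\delta_0$ and with constants depending only on $f$.

\emph{A single step.} By continuity there is $r\in(0,1)$ with $r\sup_{B(u,r)}|Df|=\rho$. Let $J\subset B(u,r)$ and $b=\#\Crit$. There is an interval $J'\subset J$ whose length and whose distance from $\Crit$ are both at least $|J|/(3b+3)$. For $v\in B(u,r)$, $v'\in J'$ and $c\in\Crit$ we have
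\[
|v-c|\le|v'-c|+2r\le C(r/|J|)\,|v'-c|.
\]
Put $\ell=1+\sum_c(\ell_c-1)$. By \eqref{eq:nonflat}, $\inf_{J'}|Df|\ge C^{-1}(|J|/r)^{\ell-1}\rho/r$. So $|f(J)|\ge C^{-1}\rho(|J|/r)^\ell$, and $f$ is controlled from $B(u,r)$ to $B(f(u),\rho)$.

\emph{A stretch without hits.} Suppose that $m\ge1$ and the chain of $B(u_m,\rho)$ along $u$ has no hits. Put $D=D(\frac14)$ and $r=\rho/(2D|Df^m(u)|)$. By (F2), the preimage of $B(u_m,\rho/2)$ in the chain contains $(u-r,u+r)$, and $f^m$ is $(1/2D^2,1)$-controlled from $B(u,r)$ to $B(u_m,\rho)$.

Now divide the orbit $x_0,\dots,x_n$ into single steps, at the times of the hits, and stretches without hits. There are at most $2d+1$ parts. Starting from $B(x_n,\rho)$, work backwards through these parts using the two cases. The ball obtained at time $i$ lies in $T_i$. So its radius is at most $|T_i|\le\delta_0/2$, and its chain has no new hits, which allows us to continue. In the end $f^n$ is controlled from some $B(x,r)$ to $B(x_n,\rho)$, with constants depending only on $f$ and $d$. Take $J=B(x,r)$, whose length is at least $r$.
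\end{proof}

\begin{proposition}\label{prop:periodic}
If $X$ contains a periodic point, then every $x\in E_X$ has a forward iterate which is good. In particular $\dimH E_X\le t^\circ$.
\end{proposition}

\begin{proof}
Replacing $x$ by an iterate, assume that $\dist(x_i,X)<\ve$ for all $i\ge0$. Then the chain along $x$ of any ball $B(x_n,\eta)$ with $\sigma(2\eta)<\ve$ avoids $\overline H$.

\smallskip
\noindent\emph{Step 1: times with a bounded number of hits.} We claim that there are $d$, $\eta>0$, $y\in X$ and an infinite set $\mathcal N$ of times such that
\begin{equation}\label{eq:times}
\begin{minipage}{0.84\textwidth}
$x_n\to y$ along $\mathcal N$, and for $n\in\mathcal N$ the chain of $B(x_n,\eta)$ has at most $d$ hits.
\end{minipage}
\end{equation}

Let $p\in X$ be periodic, and let $q$ be twice its period. The orbit of $x$ accumulates on $p$ without meeting it, say from the right. Periodic points of a mixing interval map are dense, and $X$ is nowhere dense. So there is a periodic point $p'\notin X$ to the right of $p$, so close to $p$ that
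\begin{itemize}
\item $Df^q>1$ on $[p,p']$;
\item the orbit of $p$ misses $(p,p')$;
\item $f^i((p,p'))\cap S=\es$ for $0\le i<q$.
\end{itemize}
Replace $p'$ by the point of its orbit in $(p,p']$ which is nearest to $p$. Then $R_0=(p,p')$ is \emph{nice}, meaning that the orbits of its endpoints never enter it. Define $R_k=(p,p_k)\subset R_0$ by requiring that $f^q$ map $R_{k+1}$ onto $R_k$. Then $p_k\downarrow p$. Each $R_k$ is nice, because $f^{qk}$ sends it onto $R_0$ and sends endpoints to endpoints.

For infinitely many $k$, the first entry time $m$ of $x$ into $R_k$ satisfies $x_m\notin R_{k+1}$. For such $k$ put $n=m+qk$, and let $(T_i)$ be the chain of $R_0\ni x_n$ along $x$. For $m\le i<n$ we have $T_i=f^{i-m}(R_k)$, which contains no singular point.

The intervals $T_0,\dots,T_m$ are pairwise disjoint. To see this, suppose that $T_i\cap T_j\ne\es$ with $i<j\le m$. Then $T_{i+m-j}$ meets $R_k$. It also contains $x_{i+m-j}\notin R_k$, so it contains an endpoint of $R_k$. But $f^{j-i}$ maps this endpoint into $R_k$, which is impossible.

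Thus the chain has at most $\#S$ hits. The points $x_n$ lie in $[p_1,p')$, and a subsequence converges to some $y\in X\cap[p_1,p']$. As $p'\notin X$, we have $y\in R_0$. This proves \eqref{eq:times}. We shrink $\eta$ so that $\sigma(2\eta)<\min\{\ve,\delta_0/2\}$.

\smallskip
\noindent\emph{Step 2: the point $y$ has an infinite orbit.}
For $n\in\mathcal N$ apply Lemma~\ref{lem:bounded} with $\rho=\eta$. The resulting radii $r_n\le|T_0|$ tend to $0$. The interval $f^n(B(x,r_n))$ contains $x_n$ and has length at least $a\eta$. So for infinitely many $n$ it contains, say, $[x_n,x_n+a\eta/3]$.

By Lemma~\ref{lem:side} there is a compact interval $V\subset(y,y+a\eta/4)$ linked to $x$. For infinitely many $n$ we have $f^n(B(x,r_n))\supset V$, and then $B(x,r_n)$ contains an $r_n/\eta$-block for $V$. So $x$ is good.

\smallskip
\noindent\emph{Step 3: the point $y$ has a finite orbit.}
Suppose that $y_k$ is periodic. Replace $\mathcal N$ by $\mathcal N+k$, $y$ by $y_k$, $d$ by $d+k\#S$, and $\eta$ by some $\eta'$ with $\sigma(2\eta')<\eta$. Then \eqref{eq:times} still holds, so we may assume that $y$ is periodic. Passing to a subsequence, assume also that $\rho_n:=x_n-y>0$ for $n\in\mathcal N$; the other side is symmetric.

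Let $q$ now be twice the period of $y$, and let $\kappa=Df^q(y)>1$. Take a small interval $[y,y']$ on which $f^q$ is expanding and whose first $q$ iterates miss $\overline H$. Take a compact interval $V\subset(y,y')$ with some $x_n$ in its interior, so that $V$ is linked to $x$. Let $V_j\subset(y,y')$ be its $j$th preimage under the local inverse of $f^q$. By bounded distortion near a hyperbolic periodic point, there is $A\ge1$ such that for all $j\ge0$
\[
V_j\subset[y+A^{-1}\kappa^{-j},\,y+A\kappa^{-j}],\qquad |Df^{qj}|\le A\kappa^j\ \text{ on }V_j .
\]

Let $a$ be the constant of Lemma~\ref{lem:bounded}, and put $\Gamma=2A^2\kappa/a$. For large $n\in\mathcal N$ we have $\Gamma\rho_n\le\eta$, so the lemma applies with $\rho=\Gamma\rho_n$ and gives radii $r_n\to0$. The interval $f^n(B(x,r_n))$ contains $y+\rho_n$ and has length at least $2A^2\kappa\rho_n$. Hence it contains
\[
[y,y+\rho_n]\qquad\text{or}\qquad[y+\rho_n,y+A^2\kappa\rho_n].
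\]
Each of these intervals contains some $V_j$ with $\kappa^j\le A\kappa/\rho_n$. For the first, take the least $j$ with $\kappa^j\ge A/\rho_n$. For the second, take the greatest $j$ with $\kappa^j\le1/(A\rho_n)$.

Choose a compact interval $W\subset B(x,r_n)$ with $f^n(W)=V_j$. Then $f^{n+qj}(W)=V$, the earlier iterates of $W$ miss $\overline H$, and on $W$
\[
|Df^{n+qj}|\le\frac{\Gamma\rho_n}{r_n}\cdot\frac{A^2\kappa}{\rho_n}=\frac{\Gamma A^2\kappa}{r_n}.
\]
So $x$ is good in this case too. The bound on $\dimH E_X$ follows from Proposition~\ref{prop:good} and \eqref{eq:preim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be regular and $|K|=0$. If $X$ meets $\partial H$, then \eqref{eq:goal} follows from Proposition~\ref{prop:zero}(II). If not, it follows from Proposition~\ref{prop:aperiodic} or Proposition~\ref{prop:periodic}. As observed in Section~\ref{sec:conical}, this proves the theorem.
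\end{proof}

\section{An irregular hole: proof of Theorem~\ref{thm:example}}\label{sec:example}

We realize the non-wandering set of a circle map with a flat interval as a survivor set. Consider a continuous, weakly order preserving circle map $g$ of degree one which is constant on an open arc $U$ and is a smooth diffeomorphism onto its image outside $\overline U$. Suppose that just outside each endpoint $e$ of $U$ it has the form $\phi_e(|x-e|^\ell)$, with $\phi_e$ a smooth diffeomorphism. Suppose also that the rotation number is irrational and of bounded type. We use two facts about the set
\[
\Omega=S^1\sm\bigcup_{n\ge0}g^{-n}(U).
\]
If $\ell>1$, then $|\Omega|=0$, by Graczyk, Jonker, \'Swi\c{a}tek, Tangerman and Veerman \cite{GJSTV}. If $\ell>2$, then $\dimH\Omega>0$, by Palmisano \cite[Theorem 1.5]{Pa}.

\subsection{The map and the hole}

It is convenient to work on $I=[-1,1]$. Let
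\[
Q(y)=\tfrac18(15y-10y^3+3y^5),\qquad\text{so that}\qquad Q'(y)=\tfrac{15}8(1-y^2)^2,\quad Q(\pm1)=\pm1 .
\]
Define $\gamma\in(0,1)$ by $Q(1/\gamma)=3$, and put $\theta_0=\arcsin\gamma$. For $|\theta|\le\theta_0$ set
\[
\psi(x)=\theta+\pi+\pi Q(x/\gamma),\qquad f(x)=\sin\psi(x),\qquad v=\sin\theta .
\]
The increasing function $\psi$ sends $-1,-\gamma,\gamma,1$ to $\theta-2\pi,\theta,\theta+2\pi,\theta+4\pi$, respectively. Hence $f(\pm1)=f(\pm\gamma)=v$. The critical points of $f$ are the cubic inflection points $\pm\gamma$ and six quadratic turning points with values $\pm1$. So every critical point, and each endpoint of $I$, is mapped to $v$ in at most two steps. Both $Q$ and $\sin$ have negative Schwarzian derivative, and therefore so does $f$.

Divide $[-\gamma,\gamma]$ into three consecutive intervals
\[
A_1=\psi^{-1}[\theta,\theta_0],\qquad G=\psi^{-1}(\theta_0,2\pi-\theta_0),\qquad A_2=\psi^{-1}[2\pi-\theta_0,2\pi+\theta].
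\]
The map $f$ is increasing from $A_1$ onto $[v,\gamma]$ and from $A_2$ onto $[-\gamma,v]$, while $f(G)=I$. The hole is
\[
H=I\sm(A_1\cup A_2)=[-1,-\gamma)\cup G\cup(\gamma,1].
\]

Identify $-1$ with $1$ to form a circle, and let $U$ be the arc $\{|x|>\gamma\}$. Define a circle map $g$ by $g=f$ on $A_1\cup A_2$, by $g=v$ on $U$, and by letting $g$ map $G$ onto $U$ as an increasing homeomorphism. Then $g$ is weakly order preserving of degree one.

The rotation number of $g$ does not depend on the choice made on $G$, since $g^2=v$ there. With the affine choice we get a continuous family of lifts, so the rotation number is continuous in $\theta$. For $\theta=-\theta_0$ the lift fixes $-\gamma$. For $\theta=\theta_0$ it moves $\gamma$ by one full turn. So the rotation number runs from $0$ to $1$, and we fix $\theta$ for which it equals $(\sqrt5-1)/2$. We then choose $g$ on $G$ so that it is a smooth diffeomorphism outside $\overline U$.

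Near each of the points $\pm\gamma$ we have $f=v+\phi^3$ for an increasing analytic local coordinate $\phi$ vanishing at that point. After a smooth conjugacy which agrees with these coordinates up to translation, $g$ has the form described above with $\ell=3$.

A $g$-orbit avoids $U$ exactly when it stays in $A_1\cup A_2$, where $g=f$. Therefore $K=\Omega$, and so $|K|=0$ and $\dimH K>0$. A weakly order preserving circle map of degree one has zero topological entropy, and $f|_K=g|_K$. Hence $t^*=0$.

\subsection{The map belongs to $\F$}

Property (F2) follows from the negative Schwarzian derivative.

For (F1), note that $g$ has no periodic points. So the $g$-orbit of $v$ never enters $\overline U$. Thus $v\in K$, and the orbit of $v$ is not asymptotic to a periodic orbit. The same is then true of the critical points and the endpoints of $I$. By Singer's theorem \cite[Theorem II.6.1]{MS}, an interior periodic orbit that is not hyperbolic repelling would attract one of these points. The endpoints themselves are not periodic, so (F1) holds.

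It remains to prove mixing. The map $f$ has no wandering intervals \cite[Chapter IV, Theorem A]{MS} and no periodic attractors. Consequently every non-degenerate interval has an iterate containing a critical point. A later iterate therefore contains a non-degenerate interval $J\subset(-\gamma,\gamma)$ with $v\in J$.

Let $\Pi$ be the monotone semiconjugacy from $g$ to the irrational rotation $R$, and let $z$ be the point $\Pi(U)$. Then $\Pi(v)=R(z)$ and $\Pi(G)=R^{-1}(z)$. The fibre $\Pi^{-1}(R(z))$ is a point or an arc. Its iterates never meet $U$, so it lies in the null set $\Omega$, and it must equal $\{v\}$.

It follows that $\Pi(J)$ is a non-degenerate arc, so its interior contains $R^{-n}(z)$ for some $n\ge1$. Hence $J\supset g^{-(n-1)}(G)$. For $0\le i<n-1$, the image of $g^{-(n-1)}(G)$ under $g^i$ projects to a point other than $z$ and $R^{-1}(z)$. So it lies in $A_1\cup A_2$, where $g=f$. We conclude that $f^{n-1}(J)\supset G$ and $f^n(J)=I$. Thus $f$ is topologically mixing, and Theorem~\ref{thm:example} is proved. \qed

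\medskip
In this example the critical points $\pm\gamma$ survive and lie on $\partial H$, so the hole is not regular.

\end{document}
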